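\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\tM}{\widetilde M}
\newcommand{\tcM}{\widetilde{\mathcal M}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[Smooth images without transversality]{Smooth images of real submanifolds under finite holomorphic mappings without transversality}
\author{Claude}
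\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a finite holomorphic mapping sends a real-analytic submanifold $M$ onto a submanifold, without requiring that the mapping be transversal or that the image be CR. If $M$ is of finite type, possibly with CR singularities, this happens exactly when the multiplicity of the mapping on $M$ is the square of its degree on a general Segre variety. If $M$ is CR, of any type, we describe all such mappings by a canonical factorization. These results extend a theorem of Ebenfelt and Rothschild.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $M$ be a germ at $0$ of a real-analytic submanifold of $\C^N$, and let $H\colon(\C^N,0)\to(\C^{N'},0)$ be a holomorphic germ which is {\em finite}, that is, $0$ is isolated in $H^{-1}(0)$. This paper is about deciding whether $H(M)$ is a submanifold. For $N'=N$, the problem was studied by Baouendi and Rothschild \cite{BR92} for hypersurfaces and by Ebenfelt and Rothschild \cite{ER07} in any codimension. The criterion of \cite{ER07} detects smoothness of the image together with a second property, either transversality of $H$ or genericity of $H(M)$. Examples in that paper show that a smooth image need not have these properties. We shall characterize smoothness by itself.

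We begin with some notation. Let $m=\dim_\R M$, and let $\rho(Z,\bar Z)=0$ be a system of defining equations for $M$. The complexification $\cM=\{(Z,\zeta)\colon\rho(Z,\zeta)=0\}$ is a complex manifold of dimension $m$. Its local ring $\cO_\cM$ at $0$ is the ring of complex-valued real-analytic germs on $M$, and is a unique factorization domain. For a holomorphic germ $f$ we put $\bar f(\zeta)=\overline{f(\bar\zeta)}$, and we write $\cH(Z,\zeta)=(H(Z),\bar H(\zeta))$. Complexifications of other manifolds and mappings are likewise denoted by script letters. We write $T^cM=TM\cap iTM$, and $M$ is {\em generic} if $T_0M+iT_0M=\C^N$. A holomorphic germ $K$ is {\em CR transversal} to a generic submanifold $M'\subset\C^N$ if $T_0^cM'$ and the image of $dK(0)$ span $\C^N$.

The two conditions compared in \cite{ER07} are
\begin{enumerate}
\item[(i)] $H(M)$ is a germ of a real-analytic submanifold;
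\item[(ii)] $\cH^{-1}(\cH(\cM))=\cM$.
\end{enumerate}
Theorem 1.1 of that paper states, for $N'=N$, that
\begin{equation}\label{e:ER1}
\text{(ii)}\iff\text{(i) and $H$ is transversal to $H(M)$}
\end{equation}
when $M$ lies in no proper complex subvariety, and that
\begin{equation}\label{e:ER2}
\text{(ii)}\iff\text{(i) and $H(M)$ is generic}
\end{equation}
when $M$ is generic and of finite type.

Our criterion involves two integers. The first is the multiplicity of $H|_M$,
\[
\mu=\dim_\C\ \C\{Z,\zeta\}\big/\big(\rho(Z,\zeta),H(Z),\bar H(\zeta)\big).
\]
The second, denoted by $s$, is the number of points in a general nonempty fiber of the finite mapping
\begin{equation}\label{e:s}
\cM\ni(Z,\zeta)\mapsto(H(Z),\zeta).
\end{equation}
In other words, $s$ is the degree of $H$ on a general Segre variety $\{Z\colon(Z,\zeta)\in\cM\}$.

Let $\mathfrak g_M$ be the Lie algebra generated by the germs of real-analytic $(1,0)$ and $(0,1)$ vector fields tangent to $M$. Whether or not $M$ is CR, we say that it is of {\em finite type} if $\mathfrak g_M(0)=\C T_0M$. We need less than this. Say that $M$ is of {\em weak finite type} if, for every holomorphic germ $f$ with $f|_M\not\equiv0$, the germs $f(Z)$ and $\bar f(\zeta)$ are relatively prime in $\cO_\cM$. Finite type implies weak finite type (Lemma \ref{l:type}), but not conversely (Example \ref{x:weak}).

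\begin{Thm}\label{t:main}
Let $M\subset\C^N$ be any germ at $0$ of a real-analytic submanifold, and let $H\colon(\C^N,0)\to(\C^{N'},0)$ be a finite holomorphic germ. Consider the conditions
\begin{enumerate}
\item[\rm(iii)] $\mu=s^2$;
\item[\rm(iv)] $H(M)$ is contained in a real-analytic submanifold of dimension $m$.
\end{enumerate}
One always has $\mu\ge s^2$. If {\rm(iii)} holds, then so does {\rm(i)}, and $H\colon M\to H(M)$ is open and generically $s$-to-one. If $M$ is of weak finite type, in particular if it is of finite type, then
\[
{\rm(i)}\iff{\rm(iii)}\iff{\rm(iv)}.
\]
\end{Thm}

\begin{Rem}
In the setting of \eqref{e:ER1}, condition (ii) gives $s=\mult H$. Since $s^2\le\mu\le(\mult H)^2$, it is an extreme case of (iii). In Theorem \ref{t:main}, both $M$ and $H(M)$ may have CR singularities and may lie in proper complex subvarieties.
\end{Rem}

For CR manifolds we can dispense with the type condition and describe the mappings themselves. A real-analytic CR submanifold is generic in some complex submanifold. Since $N'$ is arbitrary, we may restrict $H$ to the latter, so it is enough to consider generic $M$. A germ of a real mapping is called {\em onto} if it sends every neighborhood of $0$ to a neighborhood of $0$.

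\begin{Thm}\label{t:factor}
Let $M\subset\C^N$ be a germ at $0$ of a generic real-analytic submanifold, and let $H\colon(\C^N,0)\to(\C^{N'},0)$ be a finite holomorphic germ. Then {\rm(iv)} holds if and only if $H$ is a composition of finite holomorphic germs
\[
(\C^N,0)\xrightarrow{\ K\ }(\C^N,0)\xrightarrow{\ B\ }(\C^N,0)\xrightarrow{\ E\ }(\C^{N'},0)
\]
such that, for some generic real-analytic $M',M''\subset\C^N$ of dimension $m$,
\begin{enumerate}
\item[\rm(K)] $\cK^{-1}(\cK(\cM))=\cM$, $K(M)=M'$, and $K$ is CR transversal to $M'$;
\item[\rm(B)] $B(M')\subset M''$, and $dB(0)\colon T^c_0M'\to T^c_0M''$ is an isomorphism;
\item[\rm(E)] $E|_{M''}$ is an immersion.
\end{enumerate}
The factorization is unique up to biholomorphisms of the two intermediate spaces, and
\begin{equation}\label{e:mults}
\mult K=s,\qquad \mult B=\mu/s^2 .
\end{equation}
Moreover, let $c$ be the codimension in $M$ of the local CR orbit of $0$. In suitable real-analytic coordinates on $M'$ and $M''$, the mapping $B|_{M'}$ has the form
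\begin{equation}\label{e:beta}
\R^{m-c}\times\R^c\ni(x,y)\mapsto(x,\beta(y)),
\end{equation}
where the complexification of $\beta$ has multiplicity $\mult B$. Condition {\rm(i)} holds if and only if the factorization exists and $\beta$ is onto.
\end{Thm}

\begin{Rem}
The germ $\beta$ is onto if $\mu/s^2$ is odd, because nonreal preimages of a real point come in pairs. No restriction on $\beta$ is possible in general. Indeed, every real-analytic germ $(\R^c,0)\to(\R^c,0)$ with finite complexification occurs, for $M=M_0\times\R^c$ with $M_0$ of finite type and $H=\id\times\beta$.
\end{Rem}

In Example 1.6 of \cite{ER07}, a finite mapping embeds a generic manifold of finite type as a CR singular submanifold. The next corollary says that this is the only way in which (i) can hold without (ii).

\begin{Cor}\label{c:ft}
Let $M$ be generic and of weak finite type, and let $H$ be finite. Then {\rm(i)} holds if and only if $H=E\circ K$, where $K$ satisfies {\rm(K)} and $E$ is a holomorphic germ whose restriction to $K(M)$ is an immersion. In particular, for $N'=N$, the equivalence \eqref{e:ER2} remains true with weak finite type in place of finite type.
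\end{Cor}

For hypersurfaces we obtain an explicit answer with no type condition. The case of finite type with $N'=N$ is Corollary 1.3 of \cite{ER07}.

\begin{Cor}\label{c:hyp}
Let $M\subset\C^N$ be any real-analytic hypersurface through $0$, and let $H\colon(\C^N,0)\to(\C^{N'},0)$ be finite. Then {\rm(i)} holds if and only if $H=E\circ B\circ K$, where
\begin{enumerate}
\item[\rm(a)] $K\colon(\C^N,0)\to(\C^N,0)$ is finite and $\cK^{-1}(\cK(\cM))=\cM$;
\item[\rm(b)] $B(z,w)=(z,w^t)$ on $\C^{N-1}\times\C$ with $t$ odd, and if $t>1$, then $K(M)$ has an equation $w=\bar w\,u(z,\bar z,\bar w^t)$ with $u$ holomorphic;
\item[\rm(c)] $E$ is a holomorphic embedding.
\end{enumerate}
\end{Cor}

The following examples illustrate the criterion and the role of each hypothesis.

\begin{Ex}
Let $M=\{\im w=|z|^{2k}\}\subset\C^2$ and $H=(z^2,w)$. Then $\mu=3$ for $k=1$ and $\mu=4$ for $k>1$, while $s=2$ for even $k$ and $s=1$ for odd $k$. Accordingly, $H(M)=\{\im w=|z|^k\}$ is a real-analytic submanifold exactly for even $k$.

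For $M=\{\im w=0\}$ and $H=(z,w^3)$ we have $H(M)=M$, $\mu=3$ and $s=1$. So the last assertion of Theorem \ref{t:main} is false without a type condition.
\end{Ex}

\begin{Ex}\label{x:sing}
Corollary \ref{c:ft} does not extend to CR singular manifolds, although Theorem \ref{t:main} covers them. In $\C^5$ let
\[
M=\{w=z_1(\bar z_3+z_2\bar z_4)\},\qquad H=(z_1^2,z_2,z_3,z_4,w^2).
\]
With $z$ as coordinates on $M$, the fields $\partial_{\bar z_1}$, $\partial_{\bar z_2}$, $\partial_{\bar z_4}-z_2\partial_{\bar z_3}$ are of type $(0,1)$, and it follows that $M$ is of finite type. Here $\mu=4$, $s=2$, and $H(M)=\{w=z_1(\bar z_3+z_2\bar z_4)^2\}$.

Suppose that $H=E\circ K$, with $K\colon(\C^5,0)\to(\C^5,0)$ satisfying (ii) and $E$ injective on $K(M)$. Then $K$ is invariant under $(z_1,w)\mapsto(-z_1,-w)$ on $M$, and hence everywhere, because $M$ is generic where $z_1\ne0$. Its components thus lie in the ideal $(z_1,w)^2+(z_2,z_3,z_4)$, so $\mult K\ge3$. By (ii), the general fiber of $K|_M$ has at least three points. This is impossible, since $H|_M$ is at most two-to-one.
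\end{Ex}

\begin{Ex}
In Theorem \ref{t:factor}, the CR bundle of $E(M'')$ extends across the CR singular points as $dE(T^{0,1}M'')$. This conclusion fails if finiteness is weakened to $\Jac H\not\equiv0$. The mapping $H=(z_1,z_1z_2,z_3,z_4,z_1w)$ sends the generic manifold $\{w=\bar z_3+z_2\bar z_4\}$, which is of finite type, into $\{w=z_1\bar z_3+z_2\bar z_4\}$. The CR bundle of the latter is cut out of the span of the $\partial_{\bar z_j}$ by $z_1d\bar z_3+z_2d\bar z_4$, and has no limit at $0$.
\end{Ex}

Let us relate these results to the work that followed \cite{ER07}. Images of generic manifolds under holomorphic mappings that embed them were studied by Lebl, Minor, Shroff, Son and Zhang \cite{LMSSZ} and by Lebl, Noell and Ravisankar \cite{LNR}. They are called {\em CR images} in \cite{LNR}, and are the submanifolds whose CR singularities are removable. Theorem \ref{t:factor} shows that every smooth finite image of a CR manifold is a CR image, however the mapping ramifies on $M$.

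When the target is generic and $M$ is of finite type, CR transversality was proved by Ebenfelt and Rothschild \cite{ER06} for finite mappings, and by Ebenfelt and Son \cite{ES} for mappings of generic full rank. The proof in \cite{ES} turns a failure of transversality into a common factor of a function of $Z$ and a function of $\zeta$ on $\cM$. Our definition of weak finite type is modeled on that idea. Nontransversal mappings between hypersurfaces of infinite type appear in \cite{ER06} and \cite{LM}. A separate line of work, including \cite{Leb}, \cite{Den}, \cite{GR}, \cite{Jel} and \cite{Now}, concerns the question in \cite{ER07} whether a complex germ with smooth full preimage is smooth. That question presupposes (ii), and we do not treat it here.

We end the introduction with a consequence for nondegenerate manifolds. Parts (a) and (b) extend Corollaries 1.9 and 1.10 of \cite{ER07}, where (ii) is assumed. The two nondegeneracy conditions are recalled in Section \ref{s:cor}.

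\begin{Cor}\label{c:nd}
Let $M$ be generic and of weak finite type, and let $H$ be a finite holomorphic germ.
\begin{enumerate}
\item[\rm(a)] If {\rm(i)} holds, then $\ker d(H|_M)(0)$ is a complex subspace of $T^c_0M$.
\item[\rm(b)] If $M$ is finitely nondegenerate, then {\rm(i)} holds if and only if $H|_M$ is an immersion.
\item[\rm(c)] If $M$ is holomorphically nondegenerate, then, as $H$ and $N'$ vary, only finitely many germs $K$ occur in Corollary \ref{c:ft}, up to biholomorphisms of their target.
\end{enumerate}
\end{Cor}

\section{Finite mappings of complex manifolds}

We use the following standard facts. A finite germ has proper representatives on arbitrarily small neighborhoods. It maps an irreducible germ of a variety onto an irreducible germ of the same dimension, and it is an unbranched covering off a proper subvariety of the image. The number of sheets, or {\em degree}, is multiplicative under composition. A finite germ $h\colon(\C^m,0)\to(\C^m,0)$ is open and has degree $\mult h=\dim_\C\C\{x\}/(h)$. By Riemann's extension theorem, a holomorphic germ that is constant on the general fibers of $h$ is a holomorphic function of $h$. Finally,
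\begin{equation}\label{e:socle}
\Jac h\notin(h_1,\dots,h_m),
\end{equation}
because the local residue with respect to $h$ vanishes on this ideal and takes the value $\mult h$ on $\Jac h$. See \cite[Chapter 5]{GH} or \cite[\S5]{AGV}.

The first lemma is well known.

\begin{Lem}\label{l:flat}
Let $h\colon(\C^m,0)\to(\C^k,0)$ be finite, of degree $\delta$ onto its image $Y$. Then $\dim_\C\C\{x\}/(h)\ge\delta$, with equality if and only if $Y$ is a submanifold.
\end{Lem}

\begin{proof}
The $\cO_Y$-module $\C\{x\}$ has rank $\delta$, and its minimal number of generators is $\dim_\C\C\{x\}/(h)$. This gives the inequality. If equality holds, the module is free, and regularity descends from $\C\{x\}$ to $\cO_Y$ by flatness \cite[Theorem 23.7]{Mat}. The converse was recalled above.
\end{proof}

The next result will produce the factor $E$. For $N=1$ it follows from the theorem of Giraldo and Roeder \cite{GR} that a finite pull-back of a singular foliation of codimension one is singular.

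\begin{Pro}\label{p:descent}
Let $h\colon(\C^N_Z\times\C^n_\chi,0)\to(\C^m_x,0)$ be finite, where $m=N+n$. Let $\phi\colon(\C^m,0)\to(\C^{N'},0)$ be holomorphic, and suppose that $\phi(h(Z,\chi))=H(Z)$ with $H$ finite. Then there are a submersion $P\colon(\C^m,0)\to(\C^N,0)$ and finite holomorphic germs $L$, $E$ such that
\[
\phi=E\circ P,\qquad P(h(Z,\chi))=L(Z),\qquad H=E\circ L .
\]
\end{Pro}

\begin{proof}
Since $H$ has generic rank $N$, we may number its components so that $\lambda=\Jac(H_1,\dots,H_N)\not\equiv0$. Write
\[
d\phi_1\wedge\dots\wedge d\phi_N=g\,\omega,
\]
where $g$ is holomorphic and the coefficients of the holomorphic $N$-form $\omega$ have no common factor. The left side pulls back to $\lambda\,dZ$, where $dZ=dZ_1\wedge\dots\wedge dZ_N$. Hence $h^*\omega=b\,dZ$ for a holomorphic germ $b\not\equiv0$.

We claim that $\omega(0)\ne0$. For each increasing multi-index $I$ of length $n$, write $\omega\wedge dx_I=\omega_I\,dx_1\wedge\dots\wedge dx_m$. Up to sign, the $\omega_I$ are the coefficients of $\omega$. Pulling back gives
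\[
b\,\det\frac{\partial h_I}{\partial\chi}=(\omega_I\circ h)\,\Jac h .
\]
The common zero set of the $\omega_I$ has codimension at least two. As $h$ is finite, the same holds for the $\omega_I\circ h$, so these germs have no common factor. Thus $b$ divides $\Jac h$. If $\omega(0)=0$, then all coefficients of $h^*\omega$ lie in $(h_1,\dots,h_m)$. This ideal then contains $b$, and hence $\Jac h$, contrary to \eqref{e:socle}. The claim follows.

Off $\{g=0\}$, the form $\omega$ is decomposable and its kernel is involutive. Decomposability is a closed condition and $\omega$ has no zero near $0$. So $\ker\omega$ is a holomorphic subbundle of rank $n$, and it is involutive by continuity. The Frobenius theorem gives a submersion $P$ with $\ker dP=\ker\omega$.

For every $j$ we have $h^*(\omega\wedge d\phi_j)=b\,dZ\wedge dH_j=0$. Hence $\omega\wedge d\phi_j=0$, which means that $\phi=E\circ P$ for some holomorphic $E$. Similarly, $\omega\wedge dP_j=0$ gives $dZ\wedge d(P_j\circ h)=0$, so $P\circ h=L(Z)$ for some holomorphic $L$. Then $H=E\circ L$. It follows that $L$ is finite, hence open, and then that $E$ is finite.
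\end{proof}

\section{Proof of Theorem \ref{t:main}}

We first compare the two type conditions. The elements of $\mathfrak g_M$ extend to germs of holomorphic vector fields on $\cM$.

\begin{Lem}\label{l:type}
Suppose that finitely many elements of $\mathfrak g_M$ span the tangent space of $\cM$ outside a subvariety of codimension at least two. Then $M$ is of weak finite type. In particular, finite type implies weak finite type.
\end{Lem}

\begin{proof}
Let $f|_M\not\equiv0$, and suppose that an irreducible $p\in\cO_\cM$ divides both $f(Z)$ and $\bar f(\zeta)$. Write $f=p^kg$ with $p\nmid g$. A tangent $(0,1)$ field $Y$ annihilates $f$, so $kg\,Yp+p\,Yg=0$ and $p$ divides $Yp$. Using $\bar f$, we get the same for $(1,0)$ fields, and hence for all $Y\in\mathfrak g_M$. Thus $\mathfrak g_M$ is tangent to the hypersurface $\{p=0\}$, which contradicts the assumption.
\end{proof}

\begin{Ex}\label{x:weak}
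Let $M\subset\C^4\times\C^2$ be the generic manifold given by
\[
\im w_j=|z_{j1}|^2\re w_1+|z_{j2}|^2\re w_2,\qquad j=1,2.
\]
It contains $\{w=0\}$, so it is not of finite type. With $u=\re w$, it has $(0,1)$ fields $Y_{jk}=\partial_{\bar z_{jk}}-iz_{jk}u_k\partial_{u_j}+O(|z|^3)$. On the complex $u$-plane in $\cM$, where $z$ and the complexified $\bar z$ vanish, $[\bar Y_{jk},Y_{jk}]=-2iu_k\partial_{u_j}$. The set where the $Y_{jk}$, the $\bar Y_{jk}$ and these brackets fail to span therefore meets this two-dimensional plane only at $0$. It has codimension at least two, so $M$ is of weak finite type.
\end{Ex}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $h=\cH|_\cM$ and $\tcM=h(\cM)$, and let $\delta$ be the degree of $h$. The involution $\sigma(Z,\zeta)=(\bar\zeta,\bar Z)$ and its analogue on the target commute with $\cH$ and preserve $\cM$ and $\tcM$. We identify $Z$ with the fixed point $(Z,\bar Z)$.

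If $\tcM$ is smooth, then the fixed points of $\sigma$ in $\tcM$ form a real-analytic submanifold $\tM\supset H(M)$ of dimension $m$, with complexification $\tcM$. Conversely, the complexification of a manifold as in (iv) contains $\tcM$ and has the same dimension, so it equals $\tcM$. With Lemma \ref{l:flat}, this gives
\begin{equation}\label{e:iv}
{\rm(iv)}\iff\tcM\text{ is smooth}\iff\mu=\delta .
\end{equation}
Also, (i) implies (iv), because $H|_M$ has finite fibers and so $H(M)$ has dimension $m$.

\smallskip
{\em Step 1: the inequality.} For $x\in\tcM$, let $\Phi_x=h^{-1}(x)\subset\C^N\times\C^N$, and let $\Phi_x^1$, $\Phi_x^2$ be its projections to the two factors. The mapping $h$ factors through each of the irreducible germs
\[
\cM_1=(\id\times\bar H)(\cM),\qquad\cM_2=(H\times\id)(\cM).
\]
The degree of $\cM\to\cM_2$ is $s$ by definition, and that of $\cM\to\cM_1$ is $s$ by the symmetry $\sigma$. The fiber of $\cM_j\to\tcM$ over $x$ is in bijection with $\Phi^j_x$. Hence there is a proper subvariety $\Sigma\subset\tcM$ off which $h$ is an unbranched covering and
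\[
\#\Phi_x=\delta,\qquad\#\Phi^1_x=\#\Phi^2_x=\delta/s .
\]
Since $\Phi_x\subset\Phi^1_x\times\Phi^2_x$, we get $\delta\le\delta^2/s^2$. Thus $\mu\ge\delta\ge s^2$, and for any $x\notin\Sigma$,
\begin{equation}\label{e:product}
\delta=s^2\iff\Phi_x=\Phi^1_x\times\Phi^2_x .
\end{equation}

{\em Step 2: consequences of {\rm(iii)}.} Assume $\mu=s^2$. Then $\tcM$ is smooth by \eqref{e:iv}, and the fibers off $\Sigma$ are products by \eqref{e:product}. Let $x\in\tM\setminus\Sigma$. If $(Z,\zeta)\in\Phi_x$, then $(\bar\zeta,\bar Z)\in\Phi_x$ as well. Since $\Phi_x$ is a product, it contains $(Z,\bar Z)$. Therefore
\begin{equation}\label{e:real}
M\cap H^{-1}(x)=\Phi^1_x,
\end{equation}
and this set has $s$ points.

Let $p\in M$ be near $0$, and let $W$ be a small compact neighborhood of $p$ in $\C^N$. Since $h\colon\cM\to\tcM$ is open, \eqref{e:real} shows that $H(M\cap W)$ contains all points of $\tM\setminus\Sigma$ near $H(p)$. These points are dense in $\tM$ near $H(p)$, and $H(M\cap W)$ is compact. So $H(M\cap W)$ is a neighborhood of $H(p)$ in $\tM$. Thus $H\colon M\to\tM$ is open, and $H(M)=\tM$ as germs.

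\smallskip
{\em Step 3: {\rm(iv)} implies {\rm(iii)} under weak finite type.} By \eqref{e:iv} and \eqref{e:product}, we may assume that $\tcM$ is smooth, and we must show that a general fiber of $h$ is a product.

The holomorphic germs vanishing on $M$ form a prime ideal. Let $V\subset\C^N$ be its zero set, so that $Z,\bar\zeta\in V$ for all $(Z,\zeta)\in\cM$. Choose a holomorphic germ $f$ on $\C^{N'}$, not identically zero on $H(V)$, such that $H\colon V\to H(V)$ is an unbranched covering over $\{f\ne0\}$. Then $(f\circ H)|_M\not\equiv0$. By weak finite type, the common zero set of $f(H(Z))$ and $\bar f(\bar H(\zeta))$ in $\cM$ has codimension at least two. The same is then true of its image
\[
S=\{(\tilde Z,\tilde\zeta)\in\tcM\colon f(\tilde Z)=\bar f(\tilde\zeta)=0\}.
\]

Let $\Omega$ be a small coordinate ball about $0$ in $\tcM$, and fix $x\in\Omega\setminus\Sigma$. As $h$ is open and proper, every component of $h^{-1}(\Omega)$ maps onto $\Omega$ and so contains $0$. Hence $h^{-1}(\Omega)$ is connected, and so is $h^{-1}(\Omega\setminus\Sigma)$. Consequently $\pi_1(\Omega\setminus\Sigma,x)$ acts transitively on $\Phi_x$.

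Because $\#\Phi^1_y$ is constant for $y\notin\Sigma$, two lifts of a path in $\Omega\setminus\Sigma$ have equal $Z$-components either everywhere or nowhere. The same holds for the $\zeta$-components. So the action on $\Phi_x$ is given by a homomorphism of the fundamental group onto a subgroup
\[
\Gamma\subset\operatorname{Sym}(\Phi^1_x)\times\operatorname{Sym}(\Phi^2_x).
\]

Any loop in $\Omega\setminus\Sigma$ bounds a disc in $\Omega$. By general position, we may assume that the disc avoids $S$ and meets $\Sigma$ in finitely many points. Therefore the fundamental group is generated by loops that follow a path, go around an arbitrarily small circle near a point $y=(\tilde Z,\tilde\zeta)\in\Sigma\setminus S$, and return along the same path.

Suppose that $f(\tilde Z)\ne0$. Over a neighborhood of $\tilde Z$, the covering $V\to H(V)$ is trivial. The $Z$-component of any lift of the small circle stays in one sheet, and so it returns to its initial value. The loop thus acts trivially on $\Phi^1_x$. If instead $f(\tilde Z)=0$, then $\bar f(\tilde\zeta)\neq0$, and in the same way the loop acts trivially on $\Phi^2_x$.

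Hence $\Gamma$ is generated by elements of the forms $(\gamma,1)$ and $(1,\gamma)$, so it is a product $\Gamma_1\times\Gamma_2$. Its orbits in $\Phi^1_x\times\Phi^2_x$ are products, and $\Phi_x$ is one of them. This completes the proof.
\end{proof}

\begin{Rem}\label{r:one}
Step 3 uses weak finite type only for the function $f\circ H$. So for an arbitrary $M$, conditions (i), (iii) and (iv) are equivalent for every $H$ such that $f(H(Z))$ and $\bar f(\bar H(\zeta))$ are relatively prime in $\cO_\cM$.
\end{Rem}

\section{Proof of Theorem \ref{t:factor}}\label{s:factor}

Let $M$ be generic of codimension $d$, and put $n=N-d$, so that $m=N+n$. We use normal coordinates $Z=(z,w)\in\C^n\times\C^d$ \cite[\S4.2]{BER}, and write $\zeta=(\chi,\tau)$. Then $\cM$ is given by either of the equations
\begin{equation}\label{e:normal}
w=Q(z,\zeta),\qquad\tau=\bar Q(\chi,Z),
\end{equation}
where $Q(z,0,\tau)=Q(0,\chi,\tau)=\tau$. Both $(Z,\chi)$ and $(z,\zeta)$ are coordinates on $\cM$.

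If the factorization exists, then $H(M)\subset E(M'')$, so (iv) holds. In Steps 1 and 2 we prove the converse.

\smallskip
{\em Step 1: the factor $E$.} Assume (iv), so that $\tcM$ is smooth by \eqref{e:iv}. Apply Proposition \ref{p:descent} to $h\colon\cM\to\tcM$ and the projection $\phi(\tilde Z,\tilde\zeta)=\tilde Z$. We obtain $P$, $L$ and $E$ with $H=E\circ L$.

On $\tM$ the mapping $E\circ P$ is the inclusion. Hence $P$ embeds $\tM$ onto a real-analytic submanifold $M''\subset\C^N$, and $E|_{M''}$ is an immersion. The manifold $M''$ is generic, since
\[
T_0M''+iT_0M''=dP(T_0\tcM)=\C^N .
\]
Also $L(M)=P(H(M))\subset M''$.

\smallskip
{\em Step 2: the factors $K$ and $B$.} Take normal coordinates $(z'',w'')$ for $M''$, with corresponding function $Q''$, and write $L=(F,G)$. Then
\begin{equation}\label{e:basic}
G(Z)=Q''(F(Z),\bar L(\zeta)),\qquad(Z,\zeta)\in\cM .
\end{equation}
Taking $\zeta=0$ gives $G(z,0)\equiv0$. Since $L$ is finite, so is $z\mapsto F(z,0)$. Let $\kappa$ be its multiplicity, and define
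\[
K(z,w)=(F(z,w),w),\qquad k\colon\cM\to\C^n\times\C^N,\quad k(Z,\zeta)=(F(Z),\zeta).
\]
Both mappings have local algebra $\C\{z\}/(F(z,0))$, so both are finite of degree $\kappa$.

We claim that there are holomorphic germs $G'$ and $R$ such that
\begin{equation}\label{e:desc}
G(Z)=G'(K(Z)),\qquad\bar Q(\chi,Z)=R(\chi,K(Z)).
\end{equation}
Take $(Z^1,\zeta^0)\in\cM$ near $0$ and outside a suitable proper subvariety. The fiber of $k$ through it consists of $\kappa$ distinct points $(Z^j,\zeta^0)$, at each of which $k$ is locally biholomorphic and $\Jac L(Z^j)\ne0$. By \eqref{e:basic}, $L(Z)$ is constant on every fiber of $k$. So there is a unique local biholomorphism $\gamma_j$ with $\gamma_j(Z^1)=Z^j$ and $L\circ\gamma_j=L$.

There is also a local biholomorphism of $\cM$ that sends $(Z^1,\zeta^0)$ to $(Z^j,\zeta^0)$ and preserves $k$. It preserves $\zeta$ and $L(Z)$, so it must be $(Z,\zeta)\mapsto(\gamma_j(Z),\zeta)$. By \eqref{e:normal},
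\[
\bar Q(\chi,\gamma_j(Z))=\bar Q(\chi,Z)
\]
for all $(Z,\chi)$ near $(Z^1,\chi^0)$, where $\zeta^0=(\chi^0,\tau^0)$. Analytic continuation in $\chi$ gives $\bar Q(\cdot,Z^j)\equiv\bar Q(\cdot,Z^1)$. Setting $\chi=0$, we see that the $Z^j$ have the same $w$-component. They therefore lie in one fiber of $K$, and they fill it, since $K$ has degree $\kappa$. Thus $G$ and $\bar Q(\chi,\cdot)$ are constant on the fiber of $K$ through $Z^1$. This holds for a dense set of points $Z^1$ near $0$, which proves \eqref{e:desc}.

By \eqref{e:desc}, $\cM$ is defined by $\tau=R(\chi,K(Z))$, and also by $w=\bar R(z,\bar K(\zeta))$. By the first equation, a point of $\cM$ stays in $\cM$ when $Z$ moves within a fiber of $K$. By the second, it does so when $\zeta$ moves within a fiber of $\bar K$. Hence $\cK^{-1}(\cK(\cM))=\cM$.

By \eqref{e:ER1}, $M'=K(M)$ is a submanifold to which $K$ is transversal. If $\rho'$ defines $M'$, then $\rho'\circ K$ defines $M$, so $\partial\rho'(0)\circ dK(0)$ has complex rank $d$. As in \cite{ER07}, this shows that $M'$ is generic and that $K$ is CR transversal to it. So (K) holds.

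Put $B(z',w')=(z',G'(z',w'))$. Then $L=B\circ K$, so $B$ is finite and $B(M')\subset M''$. The Segre variety of $M'$ at $0$ is an $n$-dimensional manifold containing $K(\{w=0\})=\{w'=0\}$. Hence $T^c_0M'=\{w'=0\}$, and (B) follows.

\smallskip
{\em Step 3: multiplicities and uniqueness.} From now on, let $H=E\circ B\circ K$ be any factorization satisfying (K), (B) and (E). Take normal coordinates $(z'',w'')$ for $M''$. By (B), there are coordinates $Z'=(z',w')$ in which the Segre variety of $M'$ at $0$ is $\{w'=0\}$ and
\begin{equation}\label{e:Bform}
B(z',w')=(z',G'(z',w')),\qquad G'(z',0)\equiv0 .
\end{equation}
In the two corresponding coordinate systems on $\cM'$ and $\cM''$, the mapping $\cB|_{\cM'}$ reads
\begin{equation}\label{e:two}
(Z',\chi')\mapsto(B(Z'),\chi')\quad\text{and}\quad(z',\zeta')\mapsto(z',\bar B(\zeta')).
\end{equation}
In particular, it has degree $\mult B$. By (E), $\mathcal E$ embeds $\cM''$ onto $\tcM$.

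Suppose that $(Z,\zeta),(Z^*,\zeta)\in\cM$ and $H(Z)=H(Z^*)$. Since $\mathcal E$ is injective on $\cM''$, we get $B(K(Z))=B(K(Z^*))$. The points $\cK(Z,\zeta)$ and $\cK(Z^*,\zeta)$ of $\cM'$ then have the same coordinates $(z',\zeta')$, so $K(Z)=K(Z^*)$. Together with (K), this shows that the fiber of \eqref{e:s} through $(Z,\zeta)$ is
\[
K^{-1}(K(Z))\times\{\zeta\}.
\]
Therefore $\mult K=s$. Moreover, the fibers of $K$ are determined by $M$ and $H$, so $K$ is unique up to a biholomorphism of its target. By (K), $\cK|_\cM$ has degree $s^2$. Hence $\mu=\delta=s^2\mult B$, which proves \eqref{e:mults}.

The holomorphic extension of $(E|_{M''})^{-1}$ is a submersion $P\colon\tcM\to\C^N$ with $E\circ P=\phi$ and $P\circ h=B(K(Z))$. As $E$ has generic rank $N$, we have $\ker dP=\ker d\phi$ on a dense set. This determines $P$ up to a biholomorphism of its target. Since $P$ and $K$ determine $E$ and $B$, uniqueness follows.

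\smallskip
{\em Step 4: the mapping $\beta$.} We recall from \cite[Chapter III]{BER} that the local CR orbit $O$ of $0$ in $M$ is a real-analytic submanifold with $\C T_0O=\mathfrak g_M(0)$. The bundle $T^cM$ is tangent to $O$, and the points of $O$ near $0$ are reached from $0$ by short piecewise smooth curves tangent to $T^cM$. The mapping $B\circ K$ sends such curves to curves tangent to $T^cM''$. So it sends $O$ into the orbit $O''$ of $0$ in $M''$. As it has finite fibers, $\dim O''\ge\dim O=m-c$.

We can thus choose $m-c$ real-analytic vector fields $Y''_j$ on $M''$, independent at $0$, each of which is a section of $T^cM''$ or an iterated bracket of such sections. By (B), every real-analytic section of $T^cM''$ is $B$-related to a real-analytic section of $T^cM'$. Brackets of related fields are related, so each $Y''_j$ is $B$-related to a real-analytic field $Y'_j$ on $M'$.

Let $T''\subset M''$ be a real-analytic submanifold of dimension $c$ through $0$, transversal to the span of the $Y''_j(0)$. Then $B|_{M'}$ is transversal to $T''$. Its preimage $T'\subset M'$ is therefore a submanifold of dimension $c$, transversal to the span of the $Y'_j(0)$. The mappings
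\[
(x,y)\mapsto\exp\Big(\sum x_jY'_j\Big)(y),\qquad(x,y)\mapsto\exp\Big(\sum x_jY''_j\Big)(y)
\]
identify $M'$ with $\R^{m-c}\times T'$ and $M''$ with $\R^{m-c}\times T''$ near $0$. Since $B$ intertwines the flows, it takes the form \eqref{e:beta} with $\beta=B|_{T'}$. By \eqref{e:two}, the complexification of $\beta$ has multiplicity $\mult B$.

Finally, $H(M)=E(B(M'))$ is an $m$-dimensional subset of the $m$-dimensional manifold $E(M'')$. It is a submanifold exactly when it is the whole germ $E(M'')$, that is, when $\beta$ is onto. This completes the proof of Theorem \ref{t:factor}.\qed

\section{Proofs of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:ft}]
A factorization as stated clearly gives (i). Conversely, if (i) holds, then $\mult B=1$ by Theorem \ref{t:main} and \eqref{e:mults}, so $B$ can be absorbed into $E$.

Now let $N'=N$. If $H(M)$ is a generic submanifold, then the image of $dE(0)$ is a complex subspace containing $T_0H(M)$, so it is $\C^N$. Thus $E$ is a biholomorphism and $H$ satisfies (ii). The other implication in \eqref{e:ER2} follows from \eqref{e:ER1} and the chain rule, as in Step 2 of Section \ref{s:factor}.
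\end{proof}

\begin{proof}[Proof of Corollary \ref{c:hyp}]
Assume (i), and factor $H$ by Theorem \ref{t:factor}. The complex subspace $\ker dE(0)$ meets the real hyperplane $T_0M''$ only at $0$. It is therefore trivial, and $E$ is an embedding. Put $t=\mult B$. If $t=1$, we absorb $B$ into $K$.

Suppose that $t>1$. Then $c=1$, and $\beta$ is a function of one variable which vanishes to order $t$ and is onto. So $t$ is odd. We use the coordinates of \eqref{e:Bform} and drop the primes on the variables. Computing the Jacobian of $\cB|_{\cM'}$ in both systems \eqref{e:two}, we see that $(\Jac B)(Z)$ and $(\Jac\bar B)(\zeta)$ differ by a unit of $\cO_{\cM'}$.

An irreducible element of $\C\{Z\}$ stays irreducible in $\cO_{\cM'}=\C\{Z,\chi\}$, and likewise for $\C\{\zeta\}$. Hence each irreducible factor $p(Z)$ of $\Jac B$ agrees on $\cM'$, up to a unit, with an irreducible factor $q(\zeta)$ of $\Jac\bar B$. Restricting to the points $((z,0),0)\in\cM'$ gives $p(z,0)\equiv0$. So $p$ is a unit times $w$, and similarly $q$ is a unit times $\tau$. Since $\Jac B(0)=0$, such factors exist, and $\cM'$ is given by $w=\tau u_0(z,\chi,\tau)$ with $u_0$ a unit.

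Now $\Jac B=\partial G'/\partial w$ is a unit times a power of $w$, and $G'(z,0)\equiv0$. So $G'$ is a unit times $w^t$. Replacing $w$ by a $t$-th root of $G'$, we obtain $B=(z,w^t)$, and $\cM'$ keeps its form. The inclusion $\cB(\cM')\subset\cM''$ reads
\[
\tau^tu_0(z,\chi,\tau)^t=Q''(z,\chi,\tau^t).
\]
Thus the unit $u_0^t$ is a holomorphic function of $(z,\chi,\tau^t)$, and so is its root $u_0$. This proves (b).

Conversely, assume (a), (b) and (c). By \eqref{e:ER1}, $M'=K(M)$ is a real-analytic hypersurface and (K) holds. If $t=1$, then (i) is clear. If $t>1$, then $\cM'=\{w=\tau u(z,\chi,\tau^t)\}$, so that $\cB(\cM')=\{w=\tau u(z,\chi,\tau)^t\}$ is smooth. It is the complexification of a real hypersurface $M''$, and (B) and (E) hold. As $t$ is odd, $\beta$ is onto, and Theorem \ref{t:factor} gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nd}]
Suppose that (i) holds. Write $H=E\circ K$ as in Corollary \ref{c:ft}. By uniqueness, we may take $K=(F,w)$ as in Section \ref{s:factor}. Then $\ker dK(0)\subset\{w=0\}=T_0^cM$, and so $\ker d(H|_M)(0)=\ker dK(0)$. This proves (a).

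Expand $\bar Q(\chi,Z)=\sum_\alpha q_\alpha(Z)\chi^\alpha$. The manifold $M$ is finitely nondegenerate when the family $(q_\alpha)$ has rank $N$ at $0$, and holomorphically nondegenerate when it has generic rank $N$ \cite[Chapter XI]{BER}. By \eqref{e:desc}, every $q_\alpha$ is a holomorphic function of $K$. In the finitely nondegenerate case, $K$ is therefore a biholomorphism, and $H|_M$ is an immersion. The converse in (b) is obvious.

For (c), consider the germs of varieties
\[
\mathcal R=\{(Z,Z^*)\colon q_\alpha(Z)=q_\alpha(Z^*)\text{ for all }\alpha\},\qquad
\mathcal R_K=\{K(Z)=K(Z^*)\}\subset\mathcal R .
\]
Every irreducible component of $\mathcal R_K$ has dimension $N$ and projects onto the second factor. It thus has points arbitrarily near $0$ for which $(q_\alpha)$ has rank $N$ at $Z^*$. At such points $\mathcal R$ has dimension at most $N$. Hence $\mathcal R_K$ is a union of irreducible components of $\mathcal R$, and there are only finitely many such unions. Since $\mathcal R_K$ determines $K$ up to a biholomorphism of its target, (c) follows.
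\end{proof}

One case is not settled by Theorems \ref{t:main} and \ref{t:factor}, namely that of a manifold $M$ which is neither CR nor of weak finite type. There (iii) is still sufficient for (i), but we obtain a necessary and sufficient condition only for the mappings covered by Remark \ref{r:one}.

\end{document}
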